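\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\begin{document}

\title{A Short Classification of Projections over\\ Quantum Odd-dimensional Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Sheu's classification of the projections, and hence of the finitely generated projective modules, over the C*-algebra $C(\mathbb{S}_q^{2n+1})$ of the Vaksman--Soibelman quantum sphere. The main step multiplies a lifted frame by a high power of the unilateral shift and takes one polar decomposition. We also recover his description of the quantum line bundles over $\mathbb{C}P_q^n$.
\end{abstract}

\section{Introduction}

Swan's theorem \cite{Swan} suggests regarding projections in matrix algebras over a unital C*-algebra as vector bundles over a quantum space. The group $K_0$ determines such a bundle only up to stable isomorphism. To classify the bundles themselves one must also settle the cancellation problem, as Rieffel did for the irrational rotation algebras \cite{Ri}.

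For the quantum spheres $\mathbb{S}_q^{2n+1}$ of Vaksman and Soibelman \cite{VS}, the classification is due to Bach \cite{Ba} when $n=1$ and to Sheu \cite[Theorem 1]{Sh} in general. Every projection of positive rank is trivial, while the nonzero projections of rank zero form $n$ infinite families, all invisible in $K_0$. Sheu also expressed the line bundles over the quantum projective space $\mathbb{C}P_q^n$ by elementary projections \cite[Theorem 3]{Sh}.

We know of two earlier routes to the classification. Sheu derives an extension of $C(\mathbb{T})$ from a groupoid model. He normalizes an idempotent by lifting an invertible matrix, approximating, and conjugating by two explicit block unitaries, and he separates the normal forms by invariants built from a second family of extensions. Alternatively, $C(\mathbb{S}_q^{2n+1})$ is a graph C*-algebra by Hong and Szyma\'nski \cite{HS}, so the answer can be read off from the theorem of Ara, Moreno and Pardo \cite[Theorems 3.5 and 7.1]{AMP}. The proof of that much more general theorem uses Bergman's universal ring constructions, the $K$-theory of graph algebras, and refinement and separativity of graph monoids.

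In this paper the normalization is replaced by one observation. The algebra contains an isometry $s$ and an ideal $J$, with quotient $C(\mathbb{T})$, such that $\Vert as^N\Vert\to0$ for all $a\in J$. Any matrix $x$ which is an isometry modulo $J$ therefore becomes nearly an isometry when multiplied by $s^N$. Polar decomposition then splits off the whole trivial part of a projection (Lemma 2). The classes of rank zero form a copy of the monoid of the preceding sphere, so no invariant other than the rank is needed. Starting from the standard operator realization of the sphere, we use only two textbook facts about projections, stated in Section 2.

Several ingredients come from earlier work. The induction on $n$ along this extension, and the use of the shift to absorb projections of rank zero, are those of \cite{Sh}. Lemma 1 is the known description of the sphere as a quantum double suspension \cite{VS,HS,HS2}, which we reprove. Discarding a finite corner and then taking a polar part is a familiar way to lift partial isometries modulo an AF ideal; compare \cite[Chapter 9]{Ef}. The argument for line bundles in Section 5 is the usual path expansion in a graph algebra, and formulas relating line bundles to vertex projections for more general graphs are given by D'Andrea \cite{DA}.

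\section{Preliminary notations}

A projection over a C*-algebra $A$ is a projection in some $M_r(A)$. We write $P\sim Q$ if $P=v^*v$ and $Q=vv^*$ for a rectangular matrix $v$ over $A$. The classes $[P]$ form an abelian monoid $\mathfrak{P}(A)$ under $[P]+[Q]:=[P\boxplus Q]$, where $\boxplus$ is the diagonal sum, and $[P]+[Q]=[P+Q]$ when $PQ=0$. For unital $A$, this is the same monoid as the one defined by unitary equivalence of projections in $M_\infty(A)$, by similarity of idempotents in $M_\infty(A)$, or by isomorphism of finitely generated projective modules \cite{Bl}. The $m\times m$ identity matrix is $1_m$.

On $\ell^2(\mathbb{Z}_{\geq0})$, with basis $\delta_0,\delta_1,\dots$, let $I$ be the identity, $S$ the unilateral shift, and $P_k:=I-S^kS^{*k}$ the projection onto the first $k$ basis vectors. Let $\mathcal{K}$ be the algebra of compact operators, with matrix units $e_{ij}=S^iP_1S^{*j}$. The Toeplitz algebra $\mathcal{T}=C^*(S)$ contains $\mathcal{K}$, and $\mathcal{T}/\mathcal{K}=C(\mathbb{T})$. We also identify $C(\mathbb{T})$ with $C^*(U)$, where $U$ is the bilateral shift on $\ell^2(\mathbb{Z})$.

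The two facts we need are the following.

\begin{itemize}
\item[(F1)] Complex vector bundles over the circle are trivial. That is, a projection over $C(\mathbb{T})$ of rank $m\geq1$ equals $vv^*$ for a matrix $v$ over $C(\mathbb{T})$ with $v^*v=1_m$.

\item[(F2)] For any C*-algebra $B$, the corner embedding $b\mapsto P_1\otimes b$ induces an isomorphism $\mathfrak{P}(B)\cong\mathfrak{P}(\mathcal{K}\otimes B)$ \cite[Sections 5.1 and 5.2]{Bl}.
\end{itemize}

\section{Quantum spheres as double suspensions}

Fix $0<q<1$, and put $D\delta_i:=q^i\delta_i$ and $W:=S(I-q^2D^2)^{1/2}$. In its standard faithful representation \cite[Lemma 4.1 and Remark 4.5]{HS}, the algebra $A_n:=C(\mathbb{S}_q^{2n+1})$ is the unital C*-algebra of operators on $\ell^2(\mathbb{Z}_{\geq0})^{\otimes n}\otimes\ell^2(\mathbb{Z})$ generated by
\[
z_j=D^{\otimes j}\otimes W\otimes I^{\otimes(n-j-1)}\otimes1\quad(0\leq j<n),
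\qquad z_n=D^{\otimes n}\otimes U .
\]
We take this as the definition. The realization in \cite{Sh} is obtained by relabeling the basis vector with index $(a_1,\dots,a_n,b)$ as $(-a_1-\dots-a_n-b,a_1,\dots,a_n)$, which does not affect the projections $P_{j,k}$ defined below.

Thus $A_0=C(\mathbb{T})$. For $n\geq1$ we mark objects belonging to $A_{n-1}$ with a prime, so that $z_0=W\otimes1$ and $z_{j+1}=D\otimes z_j'$. Set
\[
s:=S\otimes1,\qquad J:=\mathcal{K}\otimes A_{n-1},\qquad
\iota(b):=P_1\otimes b\quad(b\in A_{n-1}).
\]

\textbf{Lemma 1}. For $n\geq1$ we have $A_n=\mathcal{T}\otimes1+J$.

\textbf{Proof}. The right side is a C*-algebra, being the sum of a C*-subalgebra and a closed ideal of $\mathcal{T}\otimes A_{n-1}$. It contains every $z_j$ because $W-S$ and $D$ are compact. Conversely, $A_n$ contains $s=z_0(z_0^*z_0)^{-1/2}$ and $(1-ss^*)z_{j+1}=\iota(z_j')$. Hence it contains $\mathcal{T}\otimes1$ and all the elements $s^i\iota(b)s^{*j}=e_{ij}\otimes b$, which span a dense subspace of $J$. $\square$

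\medskip

So $J$ is an ideal of $A_n$, and we have a quotient map
\[
\eta:A_n\to A_n/J=\mathcal{T}/\mathcal{K}=C(\mathbb{T}).
\]
Since $e_{ij}S^N=0$ for $N>j$, density gives
\begin{equation}\label{decay}
\lim_{N\to\infty}\Vert as^N\Vert=0\qquad\text{for every }a\in J.
\end{equation}

\section{Projections over $C(\mathbb{S}_q^{2n+1})$}

The \emph{rank} of a projection $P$ over $A_n$ is the rank of the vector bundle $\eta(P)$ over $\mathbb{T}$, where $\eta=\mathrm{id}$ if $n=0$. It is additive and depends only on $[P]$. Let $\mathfrak{P}_m(A_n)$ be the set of classes of rank $m$. The standard projections are $P_{0,k}:=1_k$ for $k\geq0$, with $P_{0,0}=0$, and
\[
P_{j,k}:=P_1^{\otimes(j-1)}\otimes P_k\otimes I^{\otimes(n-j)}\otimes1
\qquad(1\leq j\leq n,\ k\geq1).
\]
The latter lie in $J$, by Lemma 1 and induction on $n$.

\medskip

\textbf{Lemma 2}. Let $n\geq1$, and let $P$ be a projection over $A_n$ of rank $m\geq1$. Then $[P]=m[1]+[F]$ for some projection $F$ of rank zero.

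\textbf{Proof}. By (F1), write $\eta(P)=vv^*$ with $v^*v=1_m$. Lift $v$ to a matrix over $A_n$ and multiply it on the left by $P$. The resulting matrix $x$ satisfies $Px=x$ and $\eta(x)=v$, so $x^*x-1_m$ has entries in $J$. Let $y:=xs^N$, the multiplication being entrywise. Since $s^*s=1$, we get from (\ref{decay}) that
\[
y^*y-1_m=s^{*N}(x^*x-1_m)s^N\longrightarrow0\qquad(N\to\infty).
\]
Fix $N$ for which $y^*y$ is invertible, and put $w:=y(y^*y)^{-1/2}$. Then $w^*w=1_m$ and $Pw=w$, so $F:=P-ww^*$ is a projection with $[P]=m[1]+[F]$. Comparing ranks shows that $F$ has rank zero. $\square$

\medskip

\textbf{Theorem 1} (Sheu). For every $n\geq0$ the following hold.

\begin{itemize}
\item[(i)] $\mathfrak{P}_0(A_n)$ consists of $0$ and the classes $[P_{j,k}]$ with $1\leq j\leq n$ and $k\geq1$, and these are pairwise distinct.

\item[(ii)] $\mathfrak{P}_m(A_n)=\{[P_{0,m}]\}$ for every $m\geq1$.

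\item[(iii)] For $0\leq j\leq l\leq n$ and $k,m\geq1$,
\[
[P_{j,k}]+[P_{l,m}]=\left\{
\begin{array}{ll}
[P_{j,k}], & \text{if }j<l,\\[2pt]
{[P_{j,k+m}]}, & \text{if }j=l.
\end{array}\right.
\]

\item[(iv)] $P_{j,k}$ has class zero in $K_0(A_n)$ exactly when $j\geq1$ or $j=k=0$.
\end{itemize}

\textbf{Proof}. For $n=0$ the theorem is (F1). Let $n\geq1$ and assume it for $A_{n-1}$.

The projections of rank zero are the projections over $J$. A partial isometry $v=v(v^*v)$ between two of them also has entries in $J$. Hence $\mathfrak{P}_0(A_n)=\mathfrak{P}(J)$, and by (F2) the map $\iota$ induces a monoid isomorphism
\[
\mathfrak{P}(A_{n-1})\cong\mathfrak{P}_0(A_n).
\]
It sends $[P'_{j,k}]$ to $[P_{j+1,k}]$ for all $k\geq1$. Indeed, $\iota(P'_{j,k})=P_{j+1,k}$ if $j\geq1$, while $P_{1,k}=\sum_{i<k}s^i\iota(1)s^{*i}$ is an orthogonal sum of $k$ projections equivalent to $\iota(1)$. The induction hypothesis now gives (i), and also (iii) for $j\geq1$.

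Put $e:=[P_{1,1}]$ and let $f\in\mathfrak{P}_0(A_n)$. By what has just been proved, $e+f=ke$ for some $k\geq1$. On the other hand, $1=ss^*+P_{1,1}$ and $ss^*\sim1$, so $[1]=[1]+e$. Therefore
\begin{equation}\label{absorb}
[1]+f=[1]+e+f=[1]+ke=[1].
\end{equation}
This gives (iii) for $0=j<l$, and the case $j=l=0$ is trivial. Together with Lemma 2, it gives (ii). Finally, (\ref{absorb}) shows that classes of rank zero vanish in $K_0(A_n)$. The other classes do not, because the rank extends to a homomorphism $K_0(A_n)\to\mathbb{Z}$. This proves (iv). $\square$

\medskip

The two corollaries drawn in \cite{Sh} follow at once.

\medskip

\textbf{Corollary 1}. Stably equivalent projections over $A_n$ of positive rank are equivalent. For $n\geq1$, there are infinitely many inequivalent projections of rank zero, all stably equivalent to $0$.

\textbf{Proof}. Stable equivalence preserves the rank, so the first statement follows from (ii). The second follows from (i) and (\ref{absorb}). $\square$

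\medskip

\textbf{Corollary 2}. The monoid $\mathfrak{P}(A_n)$ embeds in $(\mathbb{Z}_{\geq0}\cup\{\infty\})^{n+1}$ by $0\mapsto0$ and, for $k\geq1$, $[P_{j,k}]\mapsto(0,\dots,0,k,\infty,\dots,\infty)$, with $j$ initial zeros.

\textbf{Proof}. The map is well defined and injective by (i) and (ii), and additive by (iii). $\square$

\section{Quantum line bundles over $\mathbb{C}P_q^n$}

Let $n\geq1$. For $t\in\mathbb{T}$, let $\tau_t$ be conjugation by the unitary that multiplies the basis vector with index $(a_1,\dots,a_n,b)$ by $t^{-(a_1+\dots+a_n+b)}$. Then $\tau_t(z_j^*)=tz_j^*$, so $\tau$ is the Hopf action of $U(1)$ on $A_n$. Its spectral subspaces
\[
L_k:=\{a\in A_n:\tau_t(a)=t^ka\text{ for all }t\in\mathbb{T}\},\qquad k\in\mathbb{Z},
\]
are the quantum line bundles, regarded as left modules over $L_0=C(\mathbb{C}P_q^n)$. The sign is chosen so that $s\in L_{-1}$, as in \cite{Sh}.

Put $p_j:=P_{j,1}\in L_0$ for $0\leq j\leq n$, so that $1=p_0\geq\dots\geq p_n$, and put $p_{n+1}:=0$. By Lemma 1 and induction on $n$, the operators
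\[
s_j:=P_1^{\otimes j}\otimes S\otimes I^{\otimes(n-j-1)}\otimes1\quad(0\leq j<n),
\qquad s_n:=P_1^{\otimes n}\otimes U
\]
belong to $A_n$. They lie in $L_{-1}$ and satisfy $s_j^*s_j=p_j$ and $s_js_j^*=p_j-p_{j+1}$. Consequently
\begin{equation}\label{rel}
\sum_{j=0}^ns_js_j^*=1,\qquad s_i^*s_j=\delta_{ij}p_j,\qquad
p_is_j=\left\{
\begin{array}{ll}
s_j, & \text{if }i\leq j,\\
0, & \text{if }i>j.
\end{array}\right.
\end{equation}

\textbf{Theorem 2} (Sheu). As left modules over $L_0=C(\mathbb{C}P_q^n)$,
\[
L_{-k}\cong L_0\big((I-P_k)\otimes1\big)\quad(k\geq0),\qquad
L_k\cong\bigoplus_{j=0}^n(L_0p_j)^{\oplus\binom{k+j-1}{j}}\quad(k\geq1).
\]

\textbf{Proof}. The maps $a\mapsto as^{*k}$ and $b\mapsto bs^k$ are mutually inverse module maps between $L_{-k}$ and $L_0s^ks^{*k}$. Since $s^ks^{*k}=(I-P_k)\otimes1$, this proves the first formula.

For $k\geq1$, let $\mu=(\mu_1,\dots,\mu_k)$ run over the nondecreasing sequences in $\{0,\dots,n\}$, and put $s_\mu:=s_{\mu_1}\cdots s_{\mu_k}\in L_{-k}$. All other products of $k$ of the $s_j$ vanish, because $s_is_j=s_ip_is_j=0$ for $i>j$. Iterating (\ref{rel}) therefore gives
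\[
\sum_\mu s_\mu s_\mu^*=1,\qquad s_\mu^*s_\nu=\delta_{\mu\nu}\,p_{\mu_k}.
\]
Hence $a\mapsto(as_\mu)_\mu$ is an isomorphism from $L_k$ onto $\bigoplus_\mu L_0p_{\mu_k}$, with inverse $(b_\mu)_\mu\mapsto\sum_\mu b_\mu s_\mu^*$. The sequences with $\mu_k=j$ correspond to the multisets of size $k-1$ in $\{0,\dots,j\}$, and there are $\binom{k+j-1}{j}$ of these. $\square$

\end{document}
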